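# Cutoff on hyperbolic surfaces from the Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golubev and Kamber proved cutoff for Brownian motion and for the fixed-step geodesic random walk on hyperbolic surfaces with spectral gap at least 1/4. We give a short proof of their theorem, at full strength, from one energy inequality and one martingale. It uses no spherical functions, Fourier transform, spectral expansion or heat kernel estimates. The same energy inequality also yields their two theorems on typical distances.

## 1. Statement and background

Let $\Gamma<\mathrm{PSL}_2(\mathbb R)$ be a lattice and $X=\Gamma\backslash\mathbb H$. Cusps and cone points are allowed. Write $\mu$ for area, $V=\mu(X)$ and $m=\mu/V$. A disc of radius $r$ in $\mathbb H$ has area $v(r)=4\pi\sinh^2(r/2)$. Define $R$ by $v(R)=V$.

Fix $o\in\mathbb H$. After conjugating $\Gamma$, we may assume that $o$ projects to the starting point $x_0\in X$. That $x_0$ has injectivity radius at least $r_0$ means that the open discs $B(\gamma o,r_0)$, $\gamma\in\Gamma$, are pairwise disjoint.

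Let $\Delta=\operatorname{div}\nabla$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to real $L^2(X,\mu)$. The surface is *Ramanujan* if the spectrum of $-\Delta$ on functions of mean zero lies in $[1/4,\infty)$. We use this only in the form of the Poincaré inequality
$$\|\nabla g\|^2\ge\tfrac14\|g\|^2\qquad\text{when }\int_X g\,d\mu=0.\tag{P}$$

Let $A_rg(z)$ be the mean of $g$ over the circle of radius $r$ about $z\in\mathbb H$. We consider two walks on $\mathbb H$, and their projections to $X$. To each we attach constants $a$ and $b$.

| Walk | Transition operator $P_t$ | $a$ | $b$ |
|---|---|---|---|
| Steps of length $r_1>0$ | $A_{r_1}^t$, $t\in\mathbb N$ | $2\log\cosh(r_1/2)$ | $r_1^2$ |
| Brownian motion | $e^{t\Delta}$, $t\ge0$ | $1$ | $2$ |

Put $c=a/(2b)$ and $D(t)=\|P_t\delta_{x_0}-m\|_1\in[0,2]$.

**Theorem 1.** *Fix one of these walks and $r_0,\lambda>0$. The following hold once $R$ exceeds a constant depending only on these choices.*

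*(a) If $at<R-\lambda\sqrt R$, then $D(t)>2-3e^{-c\lambda^2}$.*

*(b) Suppose $X$ is Ramanujan and $x_0$ has injectivity radius at least $r_0$. If $at>R+\lambda\sqrt R$, then $D(t)<3e^{-c\lambda^2}$.*

This is the cutoff theorem of Golubev and Kamber [GK, Theorem 1.2], with explicit values for their constants $c$ and $C$. Their speed $\alpha r_1$ equals $a$, since by the mean value property of $\log|z|$,
$$\alpha r_1=\frac1\pi\int_0^\pi\log(e^{r_1}\cos^2\theta+e^{-r_1}\sin^2\theta)\,d\theta=\frac1\pi\int_0^\pi\log\left|\cosh\tfrac{r_1}2+e^{2i\theta}\sinh\tfrac{r_1}2\right|^2d\theta=a.$$

### Earlier proofs

The proof in [GK] follows the plan of Lubetzky and Peres [LP] for Ramanujan graphs: condition on the distance travelled in the universal cover, then apply an $L^2$ bound for sphere averages. Bordenave and Mathien [BM] prove cutoff for geodesic paths and Brownian motion on compact hyperbolic manifolds of any dimension, under weaker spectral hypotheses. They follow the same plan, diagonalising $A_r$ and estimating its eigenvalues from an integral formula. For graphs there is also an entropic proof, due to Ozawa [Oz]. For surfaces I know of no proofs other than those in [GK] and [BM].

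### What is new

The contribution is the proof. We keep the conditioning of [LP] and replace all three technical parts of [GK].

| Task | In [GK] | Here |
|---|---|---|
| Decay of circle averages | The unitary dual, spherical functions and Harish-Chandra's bound (§2) | Differentiate an energy and apply (P) |
| Distance travelled | Deviation estimates in two horocyclic coordinates, and heat kernel bounds (§4) | One exact martingale for both walks |
| Singular initial law | An oscillatory integral, Plancherel's theorem and sums of heat kernels (§5) | Approximate one fixed density on $\mathbb H$ in $L^1$ |

Section 2 is the complete proof. Beyond calculus and the basic properties of Brownian motion, it needs only Itô's formula and Hoeffding's lemma. Section 3 recovers the other two theorems in the introduction of [GK].

Some ingredients are classical. Equation (2) below is Darboux's equation [He, Chapter II]. The function $\psi$ below is the mean exit time of Brownian motion from a disc. Differential equations have been used to prove decay one eigenfunction at a time by Ratner [Ra] and, for circles, by Corso and Ravotti [CR]. Our energy, in the spirit of Sonin's monotone quantities for second-order equations, treats the whole function at once. Continuous spectrum therefore needs no separate attention.

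## 2. Proof of Theorem 1

### 2.1. An energy inequality

For smooth $g$ on $\mathbb H$, the divergence theorem on a disc gives
$$\sinh r\;\partial_rA_rg=\int_0^r\sinh s\;A_s\Delta g\,ds.\tag{1}$$

Let $\mathcal C$ be the space of smooth $\Gamma$-invariant functions that are constant outside a compact subset of $X$. It is preserved by $\Delta$ and by $A_r$, which enlarges the compact set by distance at most $r$. This justifies the integrations by parts and differentiations under the integral below.

The operator $2\pi\int_0^r\sinh s\,A_s\,ds$ on $X$ has the symmetric kernel $\#\{\gamma:d(x,\gamma y)\le r\}$. So $A_r$ is symmetric, and in particular preserves integrals. By (1), $A_r\Delta=(\partial_r^2+\coth r\,\partial_r)A_r$ is symmetric on $\mathcal C$ too, whence $A_r\Delta=\Delta A_r$. Thus, for $g\in\mathcal C$, the function $u(r)=A_rg$ satisfies
$$u''+\coth r\;u'=\Delta u,\qquad u(0)=g,\quad u'(0)=0,\tag{2}$$
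where primes denote derivatives in $r$.

If $\coth r$ were $1$, then $e^{r/2}u$ would solve the wave equation for $\Delta+\frac14$, and its energy would be conserved. With the weight $\cosh(r/2)$ we get the inequality we need for the true equation.

**Lemma 2.** *If $u$ solves (2), then $w=\cosh(r/2)\,u$ satisfies*
$$\|w'\|^2+\|\nabla w\|^2-\tfrac14\|w\|^2\le\|\nabla g\|^2\qquad(r\ge0).$$

*Proof.* Pairing (2) with $u'$ and with $u$ gives
$$\big(\|u'\|^2+\|\nabla u\|^2\big)'=-2\coth r\,\|u'\|^2,$$
$$\big(\sinh r\,\langle u,u'\rangle\big)'=\sinh r\,\big(\|u'\|^2-\|\nabla u\|^2\big).$$
Set
$$E(r)=\cosh^2(r/2)\big(\|u'\|^2+\|\nabla u\|^2\big)+\tfrac12\sinh r\,\langle u,u'\rangle.$$
Since $\cosh^2(r/2)=(1+\cosh r)/2$, the gradient terms in $E'$ cancel, leaving
$$E'=\big(\sinh r-(1+\cosh r)\coth r\big)\|u'\|^2=-\coth(r/2)\,\|u'\|^2\le0.$$
Hence $E(r)\le E(0)=\|\nabla g\|^2$. Finally, expanding $\|w'\|^2$ shows that
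$$E=\|w'\|^2+\|\nabla w\|^2-\tfrac14\tanh^2(r/2)\,\|w\|^2,$$
and $\tanh^2(r/2)\le1$. ∎

Now suppose $X$ is Ramanujan. Let $f\in C_c^\infty(X)$ be a probability density and take $g=f-1/V$. Then $w(r)$ has mean zero, so Lemma 2 and (P) give
$$\|w'(r)\|\le\|\nabla f\|,\qquad\|w(0)\|\le2\|\nabla f\|.\tag{3}$$
Therefore $\|w(r)\|\le(r+2)\|\nabla f\|$. By Cauchy–Schwarz and $V\le\pi e^R$,
$$\|A_rf-1/V\|_1\le\frac{\sqrt V\,\|w(r)\|}{\cosh(r/2)}\le4(r+2)\,e^{(R-r)/2}\,\|\nabla f\|.\tag{4}$$
The last expression decreases in $r$.

### 2.2. A martingale

Let $Z_t$ be either walk on $\mathbb H$, started at $o$, and let $\rho_t=d(o,Z_t)$.

**Lemma 3.** *For $s,t>0$, both $\mathbb P(\rho_t\le at-s)$ and $\mathbb P(\rho_t\ge at+s+\log4)$ are at most $e^{-s^2/(2bt)}$.*

*Proof.* Put $\psi(r)=2\log\cosh(r/2)$. Then
$$r-\log4\le\psi(r)\le r,\qquad\psi'(r)=\tanh(r/2)=\frac{\cosh r-1}{\sinh r}.$$
So the smooth function $\Psi(z)=\psi(d(o,z))$ satisfies $|\nabla\Psi|\le1$ and
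$$\Delta\Psi=\frac{(\sinh r\;\psi')'}{\sinh r}=1.$$
By (1), $\partial_rA_r\Psi=\psi'(r)$, that is, $A_r\Psi=\Psi+\psi(r)$.

Let $M_t=\Psi(Z_t)-at$. We claim that $\mathbb E\,e^{\theta M_t}\le e^{b\theta^2t/2}$ for all real $\theta$.

- For the discrete walk, the increments of $\Psi(Z_t)$ lie in $[-r_1,r_1]$ and have conditional mean $\psi(r_1)=a$. Apply Hoeffding's lemma at each step.
- For Brownian motion, Itô's formula shows that $M_t$ is a continuous martingale with $\langle M\rangle_t=2\int_0^t|\nabla\Psi(Z_s)|^2ds\le2t$. Use the supermartingale $\exp(\theta M_t-\theta^2\langle M\rangle_t/2)$.

Markov's inequality with $\theta=\pm s/(bt)$ gives $\mathbb P(\pm M_t\ge s)\le e^{-s^2/(2bt)}$. The lemma follows because $M_t\le\rho_t-at\le M_t+\log4$. ∎

### 2.3. The two bounds

Both walks are invariant under isometries. Given $\rho_t$, the point $Z_t$ is therefore uniform on its circle, and
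$$P_t=\mathbb E\,A_{\rho_t}.\tag{5}$$
In particular $P_t$ is symmetric on $X$, so (5) also describes its action on densities. It preserves $m$, so $D$ is non-increasing. It thus suffices to prove (a) at $t_-$ and (b) at $t_+$, where
$$t_-=\big\lceil(R-\lambda\sqrt R)/a\big\rceil,\qquad t_+=\big\lfloor(R+\lambda\sqrt R)/a\big\rfloor.$$

Put $\varepsilon=e^{-c\lambda^2}$ and $h=R^{1/4}$. Below, $o(1)$ refers to $R\to\infty$ and is uniform in $X$ and $x_0$. Lemma 3, with $s\sim\lambda\sqrt R$ and $t\sim R/a$, gives
$$\mathbb P(\rho_{t_-}>R-h)\le\varepsilon+o(1),\qquad\mathbb P(\rho_{t_+-2}<R+h)\le\varepsilon+o(1).\tag{6}$$

**Proof of (a).** The closed ball $S\subset X$ of radius $R-h$ about $x_0$ satisfies
$$m(S)\le v(R-h)/v(R)\le e^{-h}.\tag{7}$$
By (6), the walk is in $S$ at time $t_-$ with probability at least $1-\varepsilon-o(1)$. Hence $D(t_-)\ge2-2\varepsilon-o(1)$, which exceeds $2-3\varepsilon$ for large $R$.

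**Proof of (b).** The law of $Z_2$ has a density on $\mathbb H$. For Brownian motion this is standard. For the discrete walk, the law is rotation invariant, and
$$\cosh\rho_2=\cosh^2r_1-\sinh^2r_1\cos\vartheta$$
with $\vartheta$ a uniform angle, so $\rho_2$ has a density.

Choose a probability density $F\in C_c^\infty(\mathbb H)$ within $\varepsilon/2$ of the law of $Z_2$ in $L^1$, supported in $B(o,\ell)$, say. This choice depends only on the walk and on $\lambda$. Its projection to $X$ is $f=\sum_{\gamma\in\Gamma}F\circ\gamma$, and
$$\|P_2\delta_{x_0}-f\|_1\le\varepsilon/2.$$

If $\gamma z\in B(o,\ell)$, then $B(\gamma^{-1}o,r_0)\subset B(z,\ell+r_0)$. These small discs are disjoint, so at most $v(\ell+r_0)/v(r_0)$ terms contribute to $\nabla f$ at any point. By Cauchy–Schwarz,
$$\|\nabla f\|^2\le\frac{v(\ell+r_0)}{v(r_0)}\int_{\mathbb H}|\nabla F|^2d\mu=:K^2,$$
and $K$ does not depend on $X$.

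Write $\rho=\rho_{t_+-2}$. Since $P_{t_+-2}$ contracts $L^1$, equations (5), (4) and (6) give in turn
$$\begin{aligned}
D(t_+)&\le\varepsilon/2+\mathbb E\,\|A_\rho f-1/V\|_1\\
&\le\varepsilon/2+2\,\mathbb P(\rho<R+h)+4K(R+h+2)e^{-h/2}\\
&\le5\varepsilon/2+o(1).
\end{aligned}$$
This is less than $3\varepsilon$ for large $R$. Theorem 1 is proved. ∎

## 3. The two distance theorems

In this section, fix a smooth probability density $F$ with compact support in $B(o,r_0)$. Let $f$ be its projection to $X$, and put $g=f-1/V$. When $x_0$ has injectivity radius at least $r_0$, the norms $\|f\|$ and $\|\nabla f\|$ equal those of $F$, so they depend only on $r_0$. Moreover,
$$A_sg(x)=-1/V\qquad\text{whenever }s\le r\text{ and }d(x_0,x)\ge r+r_0.\tag{8}$$

### 3.1. Ramanujan surfaces

**Theorem 4.** *For $h\ge0$ we have $m\{x:d(x_0,x)\le R-h\}\le e^{-h}$. If $X$ is Ramanujan and $x_0$ has injectivity radius at least $r_0$, then*
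$$m\{x:d(x_0,x)\ge R+h\}\le C(r_0)\,e^{-h}.$$

*Proof.* The first bound is the area comparison (7). For the second, we may assume $h\ge r_0$. Put $r=R+h-r_0$ and let $Y$ be the set in question. By (8), $w'(r)=-\sinh(r/2)/(2V)$ on $Y$. So (3) gives
$$m(Y)\le\frac{4V\|\nabla f\|^2}{\sinh^2(r/2)}=16\pi\|\nabla f\|^2\,\frac{v(R)}{v(r)}\le16\pi\|\nabla f\|^2e^{r_0-h}.\qquad∎$$

Taking $h=\gamma\log R$, with $\gamma>0$ and $R\ge1$, gives [GK, Theorem 1.1], with the upper tail $(1+\gamma^2)R^{2-\gamma}$ improved to $R^{-\gamma}$. For compact surfaces this improvement also follows from the inequality of Friedman and Tillich [FT].

### 3.2. Congruence covers

Let $X$ range over a sequence of normal covers of a fixed quotient $X_0$, with degrees $N\to\infty$. Assume the following.

- **Gap.** For some fixed $\sigma_*\in(0,\frac12)$, the spectrum of $-\Delta$ on functions of mean zero lies in $[\frac14-\sigma_*^2,\infty)$.
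- **Density.** For all $\sigma\in(0,\frac12)$ and $\eta>0$, the spectral subspace for $[0,\frac14-\sigma^2]$ has dimension $O_{\sigma,\eta}(N^{1-2\sigma+\eta})$.

These are the arithmetic inputs also quoted in [GK]. They hold for the principal congruence subgroups of $\mathrm{SL}_2(\mathbb Z)$ by [Se] and [Hu]. For those of a cocompact arithmetic lattice, the gap comes from [JL, GJ] and the density bound from [SX]; see also [GK2]. The next statement therefore contains [GK, Theorem 1.3].

**Theorem 5.** *Under these assumptions, suppose the image of $x_0$ in $X_0$ has injectivity radius at least $r_0$. Then for every $\varepsilon>0$,*
$$m\{x:d(x_0,x)\ge(1+\varepsilon)R\}\to0.$$

*Proof.* Put $r=(1+\varepsilon)R-r_0$. By (8), it suffices to show that $V\|A_rg\|^2\to0$. Note that $N\asymp V\asymp e^R$.

Fix an integer $J$ so large that $\eta=\sigma_*/J$ satisfies $3\eta<\varepsilon(1-2\sigma_*)$. Let $\Pi_0$ be the spectral projection of $-\Delta$ for $[\frac14-\eta^2,\infty)$. For $1\le j<J$, let $\Pi_j$ be the projection for $[\frac14-(j+1)^2\eta^2,\ \frac14-j^2\eta^2)$. These projections sum to the identity on functions of mean zero, so we may treat each separately.

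Fix $j$, and put $\sigma=(j+1)\eta\le\sigma_*$ and $g_j=\Pi_jg=\Pi_jf$. We first show that
$$\|g_j\|^2+\|\nabla g_j\|^2\ll N^{-2\sigma+3\eta}.\tag{9}$$
For $j=0$ the left side is bounded and the right side is $N^\eta$. For $j\ge1$ we use the deck group, as in [GK]. The $N$ translates of $f$ have disjoint supports, and their images under $\Pi_j$ have equal norms. Bessel's inequality gives $N\|g_j\|^2\le\operatorname{rank}(\Pi_j)\,\|f\|^2$. Also $\|\nabla g_j\|\le\frac12\|g_j\|$, so (9) follows from the density assumption.

Since $\Pi_j$ commutes with $\Delta$, the function $u_j=\Pi_jA_rg$ solves (2) in the domain of $\Delta$, with initial value $g_j$. The proof of Lemma 2 applies unchanged. On the range of $\Pi_j$ we have $-\Delta\ge\frac14-\sigma^2$, so $w_j=\cosh(r/2)\,u_j$ satisfies
$$\|w_j'\|\le\|\nabla g_j\|+\sigma\|w_j\|.$$
By Gronwall's inequality, $\|w_j(r)\|\le(\|g_j\|+r\|\nabla g_j\|)e^{\sigma r}$. With (9), this gives
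$$V\|u_j(r)\|^2\ll R^2\,N^{1-2\sigma+3\eta}\,e^{-(1-2\sigma)r}\ll R^2N^{3\eta-\varepsilon(1-2\sigma)}\to0.\qquad∎$$
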